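\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkl}{\mathfrak l}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmr}{\mathrm r}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Integrally closed stable ideals]{Almost Gorenstein Rees algebras of integrally closed stable ideals in arbitrary dimension}
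\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 13H10, 13A30, 13B22, 13H15}
\thanks{{\em Key words and phrases.} almost Gorenstein local ring, Rees algebra, integrally closed ideal, stable ideal}

\begin{abstract}
Goto, Matsuoka, Taniguchi, and Yoshida proved that integrally closed $\m$-primary ideals of a two-dimensional regular local ring have almost Gorenstein Rees algebras, and found evidence that such algebras are rare in higher dimension. We prove that the local form of their theorem holds in every dimension. If $I$ is an integrally closed $\m$-primary ideal with reduction number at most one, in a regular local ring of dimension at least three or in any three-dimensional Gorenstein local ring, then the Rees algebra of $I$ is almost Gorenstein at its graded maximal ideal. For the extended Rees algebra the same conclusion holds over every Gorenstein local ring of positive dimension. The proof rests on a necessary and sufficient condition which applies to all stable ideals, integrally closed or not.
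\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Gorenstein local ring of dimension $d$. We are concerned with the almost Gorenstein property of the Rees algebras of stable ideals of $R$, that is, of $\m$-primary ideals with reduction number at most one. When $R$ is regular and $d=2$, integrally closed ideals are stable, and S. Goto, N. Matsuoka, N. Taniguchi, and K.-i. Yoshida \cite{GMTY1} proved that their Rees algebras are almost Gorenstein. They showed in \cite{GMTY4} that this fails for certain contracted stable ideals. For $d\ge3$ their results were largely negative, and they suggested that almost Gorenstein Rees algebras might be rare in that range (\cite{GMTY1,GMTY2}). We shall see that, once the Rees algebra is localized at its graded maximal ideal, the theorem on integrally closed stable ideals survives in every dimension. We begin with the definitions and their background.

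Almost Gorenstein rings were introduced by V. Barucci and R. Fr\"oberg \cite{BF} among analytically unramified local rings of dimension one. S. Goto, N. Matsuoka, and T. T. Phuong \cite{GMP} removed the hypothesis on the completion. The following definitions, valid in any dimension, are due to S. Goto, R. Takahashi, and N. Taniguchi \cite{GTT}.

\begin{defn}[The local case]
A Cohen-Macaulay local ring $(A,\n)$ with canonical module $\rmK_A$ is an almost Gorenstein local ring if there is an exact sequence
$$0\to A\to \rmK_A\to C\to 0$$
in which either $C=(0)$ or the number $\mu_A(C)$ of generators of $C$ equals its multiplicity $\e^0_\n(C)$.
\end{defn}

A nonzero $C$ as above is Cohen-Macaulay of dimension $\dim A-1$, and the equality says that it is an Ulrich module.

\begin{defn}[The graded case]
Let $A=\bigoplus_{n\ge0}A_n$ be a Cohen-Macaulay graded ring with $A_0$ local, with graded canonical module $\rmK_A$, $a$-invariant $a$, and graded maximal ideal $\fkM$. Then $A$ is an almost Gorenstein graded ring if there is a graded exact sequence $0\to A\to \rmK_A(-a)\to C\to0$ with $C=(0)$ or $\mu_A(C)=\e^0_\fkM(C)$.
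\end{defn}

The graded property implies that $A_\fkM$ has the local one. It is strictly stronger, because it prescribes the degree of the image of $1$.

Assume from now on that $R/\m$ is infinite. Let $I$ be an $\m$-primary ideal and $Q$ a minimal reduction of $I$. Then $I$ is stable if $I^2=QI$. We write
$$\calR=\calR(I)=R[It]\quad\text{and}\quad \calR'=\calR'(I)=R[It,t^{-1}]$$
for the Rees algebra and the extended Rees algebra of $I$, and $\fkM=(\m,It)\calR$ and $\fkM'=(\m,It,t^{-1})\calR'$ for their graded maximal ideals. The result we wish to extend is the following.

\begin{thm}[{\cite[Theorem 1.3]{GMTY1}}]\label{known}
If $R$ is regular and $d=2$, then $\calR(I)$ is an almost Gorenstein graded ring for every integrally closed $\m$-primary ideal $I$.
\end{thm}

For $d\ge3$ the local property has been examined family by family. For a parameter ideal it holds exactly when $R$ is regular (\cite[Theorem 2.7]{GMTY2}). It fails for the socle ideal $Q:\m$ of a parameter ideal $Q\subseteq\m^2$ (\cite[Corollary 3.5]{GMTY2}). It holds for the good ideals of a regular local ring, that is, for stable ideals with $Q:I=I$ (\cite[Section 3]{GMTY3}). For the powers $\m^\ell$ in a regular local ring it holds exactly when $\ell$ divides $d-1$ (\cite[Theorem 1.6]{GMTY3}). The last result shows that integral closedness alone is not enough, even if $\calR$ is normal and Cohen-Macaulay. In dimension two, however, stability comes with integral closedness (\cite{LT}). Our main result is that these two properties together suffice.

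\begin{thm}\label{main}
Let $(R,\m)$ be a Gorenstein local ring of dimension $d\ge3$ with infinite residue class field, and assume that $R$ is regular or $d=3$. Then $\calR(I)_\fkM$ is an almost Gorenstein local ring for every integrally closed stable $\m$-primary ideal $I$ of $R$.
\end{thm}

\noindent
There is no assumption on the characteristic, and $\calR(I)$ need not be normal. Such ideals are plentiful: every reduced complete intersection curve gives infinitely many (Proposition \ref{many}). For these the Rees algebras are not almost Gorenstein graded rings, so the passage to the local property cannot be avoided.

Theorem \ref{main} is deduced from the next result. It settles the local problem for all stable ideals when $d\ge3$, and it shows that the hypothesis on $R$ above is necessary.

\begin{thm}\label{crit}
Let $(R,\m)$ be a Gorenstein local ring of dimension $d\ge3$ with infinite residue class field. Let $I$ be a stable $\m$-primary ideal with minimal reduction $Q$, and set $J=Q:I$. Then the following conditions are equivalent.
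\begin{enumerate}[$(1)$]
\item $\calR(I)_\fkM$ is an almost Gorenstein local ring.
\item Either $R$ is regular or $d=3$, and for some $h\in J$ one has
$$\e(I+\m h)=\ell_R(R/J)+\ell_R(R/[I+\m J]).$$
\end{enumerate}
If they hold, then the equality is true for every $h\in J$ whose image lies in a certain nonempty Zariski open subset of $J/[I+\m J]$.
\end{thm}

\noindent
Here $\e(\fka)$ is the multiplicity of the $\m$-primary ideal $\fka$. If $\m J\subseteq I$, the equality holds with $h=0$, which recovers the result on good ideals. Integral closedness also forces the equality, but for a less evident reason. The same mechanism works for extended Rees algebras, with no restriction on the Gorenstein ring.

\begin{thm}\label{ext}
Let $(R,\m)$ be a Gorenstein local ring of dimension $d\ge1$ with infinite residue class field. Then $\calR'(I)_{\fkM'}$ is an almost Gorenstein local ring for every integrally closed stable $\m$-primary ideal $I$ of $R$.
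\end{thm}

\noindent
The nearly Gorenstein property behaves quite differently on stable ideals: N. Endo and K.-i. Yoshida \cite{EY} showed that it can hold for $\calR(I)$ only if $d\le4$.

Section 2 collects the preliminaries, Section 3 proves Theorem \ref{crit}, and Section 4 proves Theorems \ref{main} and \ref{ext}. The joint reductions used for Theorem \ref{known} are not available here. Instead we embed $\calR$ in its canonical module by a non-homogeneous element with a factor $1+ht$, and we compute the cokernel from the parameter ideal $(a_1-hx_1,\ldots,a_d-hx_d)$, where $Q=(a_1,\ldots,a_d)$ and $x_i\in\m$. The remaining factor is handled by the method of \cite{GMTY2,GMTY3} for parameter ideals and good ideals. Integral closedness enters through its stability under generic specialization (\cite{C,HU,It}), which reduces the problem to duality in dimension one. Section 5 gives examples and examines the hypotheses. Ideals of reduction number greater than one are not covered by our theorems.

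Throughout, $(R,\m)$ is a Gorenstein local ring of dimension $d\ge1$ with infinite residue class field $k$. Unless we say otherwise, $I$ is a stable $\m$-primary ideal with minimal reduction $Q=(a_1,\ldots,a_d)$, and
$$J=Q:I,\qquad L=I+\m J.$$
We denote length by $\ell$ and Cohen-Macaulay type by $\rmr$.

\section{Preliminaries}

We first restate the definition in a form which allows general choices.

\begin{lem}\label{test}
Let $(A,\n)$ be a Cohen-Macaulay local ring of dimension $d+1$ with infinite residue class field and canonical module $K$. For $f\in K$ and a sequence $\xi=\xi_1,\ldots,\xi_d$ in $\n$ put
$$\lambda(f,\xi)=\ell_A(K/[Af+(\xi)K]).$$
Then $\lambda(f,\xi)\ge \rmr(A)-1$, and $A$ is almost Gorenstein if and only if equality holds for some $f$ and $\xi$. The equality depends only on the image of $(f,\xi)$ in $K/\n K\times(\n/\n^2)^d$, and it is a Zariski open condition there.
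\end{lem}

\begin{proof}
The inequality holds because $\mu_A(K)=\rmr(A)$. Equality means that $f\notin\n K$ and $\n K\subseteq Af+(\xi)K$. When $f\notin \n K$, this inclusion is equivalent to $\n K=\n f+(\xi)K$. By Nakayama's lemma the latter amounts to the surjectivity of the linear map
$$\n/\n^2\oplus(K/\n K)^d\to \n K/\n^2K,\qquad (y,u_1,\ldots,u_d)\mapsto yf+\sum_i\xi_iu_i.$$
This proves the last assertion.

Suppose that equality holds and let $C=K/Af$. Then $\dim C\le d$. By \cite[Lemma 3.1]{GTT} we have $Af\cong A$, and $C$ is zero or Cohen-Macaulay of dimension $d$. Since $\n C=(\xi)C$, the ring $A$ is almost Gorenstein by \cite[Proposition 2.2 (2)]{GTT}.

Conversely, if $A$ is Gorenstein, take a generator $f$ of $K$. If $A$ is almost Gorenstein but not Gorenstein, take for $f$ the image of $1$ in a defining sequence. Then $f\notin\n K$ by \cite[Corollary 3.10]{GTT}, and $\n C=(\xi)C$ for some $\xi$ by \cite[Proposition 2.2 (2)]{GTT}.
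\end{proof}

The next facts are standard. We recall why they hold, since we shall vary $Q$.

\begin{lem}\label{stable}
\begin{enumerate}[$(1)$]
\item The associated graded ring $G$ of $I$ is Cohen-Macaulay. For every minimal reduction $Q'$ of $I$ one has $I^2=Q'I$ and $Q':I=J$.
\item $I\subseteq J$ and $\ell(I/Q)=\ell(R/J)$.
\item $Q^{n+1}:I=JQ^n$ for all $n\ge0$, and $IJ=QJ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $G$ is Cohen-Macaulay by \cite{VV}, and its $a$-invariant is at most $1-d$. The initial forms of the generators of $Q'$ are a regular sequence on $G$, so the quotient by them vanishes in degrees at least $2$. Hence $I^2=Q'I$. The component of degree $1$ of this quotient is $I/Q'$, and it is isomorphic to $[\rmH^d_\fkM(G)]_{1-d}$. Its annihilator $Q':I$ therefore does not depend on $Q'$.

(2) The inclusion follows from $I^2\subseteq Q$, and the equality from duality over the Gorenstein ring $R/Q$.

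(3) We have $Q^{n+1}:I\subseteq Q^{n+1}:Q=Q^n$, and $Q^n/Q^{n+1}$ is free over $R/Q$. This gives the first formula. Since $I(IJ)=Q(IJ)\subseteq Q^2$, we get $IJ\subseteq Q^2:I=QJ$.
\end{proof}

We shall work with the modules
$$N=\calR+\calR{\cdot}Jt=R\oplus\bigoplus_{n\ge1}JQ^{n-1}t^n\qquad\text{and}\qquad N'=\calR'+\calR'{\cdot}Jt=\bigoplus_{n<0}Rt^n\oplus N.$$

\begin{prop}\label{can}
\begin{enumerate}[$(1)$]
\item $\calR'$ is Cohen-Macaulay with canonical module $N'$. If $I\ne Q$, then $\rmr(\calR'_{\fkM'})=1+\ell(J/L)$.
\item {\rm(\cite{GS}, \cite[Theorem 2.7]{U}; see \cite[Theorem 3.1, Corollary 3.2]{GMTY2})} If $d\ge3$, then $\calR$ is Cohen-Macaulay,
$$\rmK_\calR(1)\cong\sum_{i=0}^{d-3}\calR{\cdot}t^i+\calR{\cdot}Jt^{d-2},$$
and $\rmr(\calR_\fkM)=d-2+\ell(J/L)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1). The ring $\calR'$ is Cohen-Macaulay because $G=\calR'/t^{-1}\calR'$ is. The subring $S'=R[Qt,t^{-1}]$ is a complete intersection over $R$, hence Gorenstein, and $\calR'=S'+S'{\cdot}It$. So $S':\calR'$, computed in $R[t,t^{-1}]$, is a canonical module of $\calR'$. By Lemma \ref{stable} (3), its coefficient ideal in degree $n$ is $R$ for $n<0$ and $JQ^n$ for $n\ge0$. Thus $S':\calR'=t^{-1}N'$. If $I\neq Q$, then $J\subseteq\m$, whence $N'/\fkM'N'=k\oplus(J/L)t$.
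\end{proof}

We end this section by fixing the general choice to be made later.

\begin{lem}\label{general}
Let $h\in J$. There is a nonempty Zariski open subset of $(I/\m I\oplus\m/\m^2)^d$ with the following property. If the image of $(a_i,x_i)_{1\le i\le d}$ lies in it, then $(a_1,\ldots,a_d)$ is a reduction of $I$ and $(a_1-hx_1,\ldots,a_d-hx_d)$ is a reduction of $I+\m h$.
\end{lem}

\begin{proof}
Any $d$ general elements of an $\m$-primary ideal generate a reduction of it (\cite{NR}). Apply this to $I$ and to $\fka=I+\m h$, noting that $(a,x)\mapsto a-hx$ is a surjective linear map $I/\m I\oplus\m/\m^2\to\fka/\m\fka$.
\end{proof}

\section{Proof of Theorem \ref{crit}}

In this section we assume that $I\ne Q$, so that $J\subseteq\m$. Given $h\in J$ and $x_1,\ldots,x_d\in\m$, we put
$$g=1+ht,\qquad D=N/\calR g,\qquad \xi_i=x_i+a_it,\qquad \q=(a_1-hx_1,\ldots,a_d-hx_d).$$
Note that $g$ is a non-zerodivisor of $R[t,t^{-1}]$ and that $\q\subseteq J$. The dimension $d\ge1$ is arbitrary until the proof of Theorem \ref{crit}.

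\begin{lem}\label{D}
The inclusion $N\subseteq N'$ induces an isomorphism $D\cong N'/\calR'g$, and $t^{-1}$ acts on this module as $-h$.
\end{lem}

\begin{proof}
The map is onto, because $t^{-n}=t^{-n}g-ht^{-n+1}$ for $n\ge1$. Suppose that $u\in\calR'$ and $ug\in N$. The lowest term of $ug$ is that of $u$, so $u\in\calR'\cap R[t]=\calR$. Hence the map is injective. Finally, $(t^{-1}+h)N'=g\,t^{-1}N'\subseteq \calR'g$.
\end{proof}

The following computation is the core of the section.

\begin{prop}\label{length}
Suppose that $\q$ is $\m$-primary. Then $D/(\xi)D$ is killed by a power of $\fkM'$, and
$$\ell(D/(\xi)D)=\ell(R/\q)-2\ell(R/J)\ \ge\ \ell(J/L).$$
\end{prop}

\begin{proof}
Let $S=R[Qt]$ and $M=S+St$. We identify $S$ with $R[T_1,\ldots,T_d]/(a_iT_j-a_jT_i)$, where $T_i=a_it$. The inclusions $Sg\subseteq\calR g\subseteq N\subseteq M$ give exact sequences of $S$-modules
$$0\to N/Sg\to M/Sg\to M/N\to0\quad (*)$$
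and
$$0\to\calR/S\to N/Sg\to D\to0.\quad(**)$$
Since $\bigoplus_nQ^n/Q^{n+1}=(R/Q)[T_1,\ldots,T_d]$, we have
$$M/N=\bigoplus_{n\ge1}Q^{n-1}/JQ^{n-1}\cong(R/J)[T_1,\ldots,T_d],$$
$$\calR/S=\bigoplus_{n\ge1}IQ^{n-1}/Q^n\cong(I/Q)[T_1,\ldots,T_d].$$
On both modules $\xi_i$ acts as $x_i+T_i$. So $\xi$ is a regular sequence on them, with quotients $R/J$ and $I/Q$ respectively.

Next, $M=Sg+St$, because $1=g-ht$. Comparing constant terms, we see that $Sg\cap St=S_+g=(QS)gt$. Therefore
$$M/Sg\cong S/(QS)g=S/(a_1+hT_1,\ldots,a_d+hT_d).$$
Reduction modulo $\xi$ substitutes $-x_i$ for $T_i$. Since
$$a_ix_j-a_jx_i=(a_i-hx_i)x_j-(a_j-hx_j)x_i\in\q,$$
we obtain $(M/Sg)\otimes_SS/(\xi)\cong R/\q$. Hence, by $(*)$, the module $(N/Sg)\otimes_SS/(\xi)$ has length $\ell(R/\q)-\ell(R/J)$.

It follows that $D/(\xi)D$ has finite length over $R$. On this module $a_it$ acts as $-x_i$ and $t^{-1}$ acts as $-h\in\m$. As $(It)^2=(Qt)(It)$, a power of $\fkM'$ kills it. The Koszul homology $\rmH_1(\xi;D)$ is thus supported at most at $\fkM'$. But $D_{\fkM'}$ is zero or Cohen-Macaulay of dimension $d$, by Lemma \ref{D}, Proposition \ref{can} (1), and \cite[Lemma 3.1]{GTT}. Hence $\rmH_1(\xi;D)=(0)$, and $(**)$ remains exact modulo $\xi$. Since $\ell(I/Q)=\ell(R/J)$, the formula for the length follows.

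For the inequality, observe that $N/\fkM N=k\oplus(J/L)t$. Therefore $\ell(D/\fkM D)\ge\ell(J/L)$.
\end{proof}

\begin{cor}\label{ineq}
If $\q$ is $\m$-primary, then $\ell(R/\q)\ge\ell(R/J)+\ell(R/L)$. In particular,
$$\e(I+\m h)\ge\ell(R/J)+\ell(R/L)\quad\text{for every }h\in J.$$
\end{cor}

\begin{proof}
The first assertion restates the inequality in Proposition \ref{length}. For the second, choose $a_i$ and $x_i$ as in Lemma \ref{general}, so that $\ell(R/\q)=\e(I+\m h)$. This change of $Q$ is allowed by Lemma \ref{stable} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $I=Q$, then $J=R$ and $L=\m$. Condition (2) then says that $R$ is regular, and in that case any unit $h$ will do. So the theorem reduces to \cite[Theorem 2.7]{GMTY2}, and we may keep the assumption $I\ne Q$.

Set $b=d-3$. Let $K\subseteq R[t]$ be the module displayed in Proposition \ref{can} (2), and let $r=b+1+\ell(J/L)$ be the type of $\calR_\fkM$. Write $R[t]_{<b}$ for the polynomials of degree less than $b$. Then $K=R[t]_{<b}\oplus t^bN$, and the coefficient ideals of $K$ form a descending chain. Hence, for every monic polynomial $\psi\in R[t]$ of degree $b$, we have $\psi N\subseteq K$, and division by $\psi$ gives $K=R[t]_{<b}\oplus\psi N$. Putting $f=\psi g$ and $P=R[t]/(\psi)$, we obtain an exact sequence of $\calR$-modules
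$$0\to D\to K/\calR f\to P\to0.$$

The module $P$ is $R$-free of rank $b$, and $\fkM P=\m P$, so $P=P_\fkM$. Suppose that $P/(\xi)P$ has finite length. Then $\xi$ is a regular sequence on $P$, unless $P=(0)$. Since $(\xi)P\subseteq\m P$, we have
$$\ell(P/(\xi)P)\ge b\cdot\e(\m).\quad(\sharp)$$
If moreover $\q$ is $\m$-primary, then Proposition \ref{length} gives, in the notation of Lemma \ref{test} for $\calR_\fkM$,
$$\lambda(f,\xi)-(r-1)=\bigl[\ell(R/\q)-\ell(R/J)-\ell(R/L)\bigr]+\bigl[\ell(P/(\xi)P)-b\bigr].\quad(\sharp\sharp)$$
Both brackets are non-negative, by Corollary \ref{ineq} and $(\sharp)$.

(2) $\Rightarrow$ (1) Take $h$ as in (2), let $\psi=t^b$, and choose $a_i,x_i$ as in Lemma \ref{general}. If $R$ is regular, we also require that $\m=(x_1,\ldots,x_d)$, which is a further nonempty open condition. The first bracket in $(\sharp\sharp)$ vanishes. If $d=3$, then $P=(0)$. If $R$ is regular, then $\m P=(\xi)P+t{\cdot}\m P$ with $t$ nilpotent on $P$, so $(\xi)P=\m P$ and $\ell(P/(\xi)P)=b$. In either case $\lambda(f,\xi)=r-1$, and Lemma \ref{test} applies.

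(1) $\Rightarrow$ (2) By Lemma \ref{test}, the pairs with $\lambda(f,\xi)=r-1$ form a nonempty open subset $U$ of $K/\fkM K\times(\fkM/\fkM^2)^d$. Here
$$K/\fkM K=k[t]_{\le b}\oplus(J/L)t^{b+1},\qquad \fkM/\fkM^2=\m/\m^2\oplus(I/\m I)t.$$
Since $J\subseteq\m$, the image of $\psi(1+ht)$ in $K/\fkM K$ is $(\overline\psi,\overline ht^{b+1})$. Up to a scalar, every vector whose coefficient of $t^b$ is nonzero has this form, and $U$ is stable under scaling of $f$. Hence we can fix $\psi$ so that the fiber of $U$ over $f=\psi(1+ht)$ is nonempty whenever $\overline h$ lies in a certain nonempty open subset of $J/L$.

Take such an $h$. The fiber meets the open set of Lemma \ref{general}, and we choose $(a_i,x_i)$ in the intersection. Then $P/(\xi)P$ has finite length, $\q$ is a reduction of $I+\m h$, and both brackets in $(\sharp\sharp)$ vanish. The first gives the required equality. The second, with $(\sharp)$, gives $b=0$ or $\e(\m)=1$. Thus $d=3$ or $R$ is regular. This also proves the last assertion of the theorem.
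\end{proof}

\section{Proof of Theorems \ref{main} and \ref{ext}}

By Corollary \ref{ineq}, our task is to find one parameter ideal $\q$ of small colength. We first do so in dimension one, where stability is not needed.

\begin{lem}\label{dim1}
Let $(A,\n)$ be a one-dimensional Gorenstein local ring with infinite residue class field. Let $\fka$ be an integrally closed $\n$-primary ideal with a reduction $(a)\ne\fka$. Put $\fkb=(a):_A\fka$ and $\fkl=\fka+\n\fkb$. Then there exist $h\in\fkb$ and $x\in\n$ such that $z=a-hx$ is a non-zerodivisor and
$$\fkl\fkb\subseteq(z).$$
\end{lem}

\begin{proof}
Choose reductions $(h)$ of $\fkb$ and $(y)$ of $\n$. Then $(a,hy)$ is a reduction of $\fkl$. For a general unit $u$ the element $z=a-uhy$ generates a reduction of $(a,hy)$, hence of $\fkl$. Put $x=uy$.

In the total ring of fractions of $A$ consider
$$B=A\Bigl[\frac{\fka}{a},\frac{\fkl}{z}\Bigr]\qquad\text{and}\qquad\fkc=A:B.$$
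The ring $B$ is a finitely generated $A$-module, so $aB\cap A$ is integral over $(a)$. Since $\fka$ is integrally closed, $aB\cap A=\fka$. Duality for fractional ideals of the Gorenstein ring $A$ turns intersections into sums, whence $A:\fka=a^{-1}\fkc+A$. Therefore
$$\fkb=a(A:\fka)=(a)+\fkc.$$
Now $\fkl\fkc\subseteq zB\fkc\subseteq(z)$. On the other hand, $a=z+hx$ gives $a\fkl\subseteq(z)+\n\fkb\fkl$. Thus $\fkl\fkb\subseteq(z)+\n\fkl\fkb$, and Nakayama's lemma completes the proof.
\end{proof}

The reduction to dimension one uses the following theorem. It goes back to S. Itoh \cite{It}. The form stated here is due to C. Ciuperc\u{a} \cite{C}, and J. Hong and B. Ulrich \cite[Theorem 2.1]{HU} proved a version for ideals of height at least two.

\begin{thm}\label{spec}
Let $(A,\n)$ be a Cohen-Macaulay local ring with $\dim A\ge2$, and let $\fka=(f_1,\ldots,f_n)$ be an integrally closed $\n$-primary ideal. Let $Z_1,\ldots,Z_n$ be indeterminates. Then $\fka$ generates an integrally closed ideal in $A[Z_1,\ldots,Z_n]/(\sum_jZ_jf_j)$.
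\end{thm}

Write $I=(f_1,\ldots,f_n)$. Let $Z=\{Z_{ij}\}_{1\le i\le d,\,1\le j\le n}$ be indeterminates, and put
$$R_1=R[Z]_{\m R[Z]}.$$
This is a Gorenstein local ring of dimension $d$, and it is regular if $R$ is. The ideal $IR_1$ is stable, and the ideals attached to it are $JR_1$ and $LR_1$.

\begin{prop}\label{key}
Suppose that $I$ is integrally closed and $I\ne Q$. Then there exist a minimal reduction $(a_1,\ldots,a_d)$ of $IR_1$ and elements $h\in JR_1$, $x\in\m R_1$ such that
$$\q=(a_1-hx,a_2,\ldots,a_d)$$
is a parameter ideal of $R_1$ with $\ell_{R_1}(R_1/\q)=\ell_R(R/J)+\ell_R(R/L)$.
\end{prop}

\begin{proof}
Let $a_i=\sum_jZ_{ij}f_j$. These generic elements generate a minimal reduction of $IR_1$, and $(a_1,\ldots,a_d):IR_1=JR_1$ by Lemma \ref{stable} (1). Put $A=R_1/(a_2,\ldots,a_d)$, a one-dimensional Gorenstein local ring.

We apply Theorem \ref{spec} to $a_2,\ldots,a_d$ in turn, localizing at the extension of $\m$ after each step, and then adjoin the indeterminates $Z_{1j}$. Integral closedness is preserved by localization and by adjoining indeterminates. Hence $IA$ is integrally closed. Moreover, $a_1A$ is a reduction of $IA$, and $a_1A:_AIA=JA$.

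Lemma \ref{dim1} now provides $h\in JR_1$ and $x\in\m R_1$ such that $\q$ is a parameter ideal containing $LJR_1$. Since $\q\subseteq JR_1$ and $R_1/\q$ is Gorenstein,
$$\ell(R_1/\q)=\ell(R_1/JR_1)+\ell(R_1/[\q:JR_1])\le\ell_R(R/J)+\ell_R(R/L).$$
The opposite inequality is Corollary \ref{ineq}, with $x_1=x$ and $x_2=\cdots=x_d=0$.
\end{proof}

The maps $\calR(I)_\fkM\to\calR(IR_1)_{\fkM\calR(IR_1)}$ and $\calR'(I)_{\fkM'}\to\calR'(IR_1)_{\fkM'\calR'(IR_1)}$ are flat and local, and their closed fibers are fields. Since $k$ is infinite, the almost Gorenstein property descends along them by \cite[Theorem 3.9]{GTT}. We may therefore replace $R$ by $R_1$ in the next two proofs.

\begin{proof}[Proof of Theorem \ref{main}]
If $I=Q$, then $R$ has an integrally closed parameter ideal, so it is regular by \cite{G}, and \cite[Theorem 2.7]{GMTY2} applies. Let $I\ne Q$, and take $h$ and $\q$ as in Proposition \ref{key}. Since $\q\subseteq I+\m h$, we get
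$$\e(I+\m h)\le\ell(R/\q)=\ell(R/J)+\ell(R/L).$$
Equality holds by Corollary \ref{ineq}. Hence $\calR(I)_\fkM$ is almost Gorenstein by Theorem \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
If $I=Q$, then $\calR'$ is Gorenstein. Otherwise take $a_i$, $h$, and $x$ as in Proposition \ref{key}, and put $g=1+ht$, $\xi_1=x+a_1t$, and $\xi_i=a_it$ for $i\ge2$. By Lemma \ref{D} and Proposition \ref{length},
$$\ell(N'/[\calR'g+(\xi)N'])=\ell(R/\q)-2\ell(R/J)=\ell(J/L).$$
This number is $\rmr(\calR'_{\fkM'})-1$ by Proposition \ref{can} (1), and Lemma \ref{test} applies.
\end{proof}

\section{Analysis of the hypotheses}

Let $d\ge3$. We first note how restrictive the graded property is for stable ideals. Socle ideals and good ideals were treated in \cite{GMTY2,GMTY3}.

\begin{prop}\label{graded}
Suppose that $\calR(I)$ is an almost Gorenstein graded ring. Then $\m J\subseteq I$ if $d=3$, and $I=\m$ if $d\ge4$.
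\end{prop}

\begin{proof}
Let $K\subseteq R[t]$ be as in Section 3. By \cite[Corollary 3.10]{GTT} the image of $1$ in a defining sequence is a unit of $K_0=R$, so $C=K/\calR$. This module is killed by $I^{d-2}$. Hence $Qt$ generates a reduction of $\fkM$ modulo the annihilator of $C$, and $\fkM C=(Qt)C$ by \cite[Proposition 2.2 (2)]{GTT}. As $C_0=(0)$, we get $\m C_1=(0)$. Finally, $C_1=J/I$ if $d=3$, and $C_1=R/I$ if $d\ge4$.
\end{proof}

By contrast, the ideals covered by Theorem \ref{main} are abundant.

\begin{prop}\label{many}
Let $\p$ be generated by $d-1$ members of a system of parameters of $R$, and assume that $(A,\n)=(R/\p,\m/\p)$ is analytically unramified. Let $V$ be the normalization of $A$. Choose $a\in\m$ whose image is a non-zerodivisor of $A$ lying in $\fkc=A:V$, and let $I_n\subseteq R$ be the preimage of $a^nV$. Then for all $n\gg0$ the ideal $I_n$ is integrally closed and stable, $\calR(I_n)_\fkM$ has type $d-2+\e(\n)$, and $\calR(I_n)$ is not an almost Gorenstein graded ring.
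\end{prop}

\begin{proof}
The ideal $a^nV$ is integrally closed in $A$, so $I_n=\p+I_1^n$ is integrally closed in $R$. Put $Q=\p+(a^n)$. For $n\gg0$ the Artin-Rees lemma gives
$$I_1^{2n}\subseteq a^nI_1^n+(\p\cap I_1^{2n})\subseteq a^nI_1^n+\p I_1^n,$$
whence $I_n^2=QI_n$. We have $J/\p=\fkc$, and $a^nV\subseteq\n\fkc$ for $n\ge2$. So $J/L\cong\fkc/\n\fkc\cong V/\n V$, which has length $\e(\n)$. For $n\gg0$ we have $\n\fkc\not\subseteq a^nV$, and Proposition \ref{graded} applies.
\end{proof}

Thus $k[[X_1,\ldots,X_d]]$ contains ideals of arbitrarily large order whose Rees algebras have arbitrarily large type and are almost Gorenstein at $\fkM$. For the following ideals stability is automatic.

\begin{cor}
Let $R$ be regular, and let $I$ be any integrally closed $\m$-primary ideal which contains $d-2$ members of a regular system of parameters. Then $\calR(I)_\fkM$ is an almost Gorenstein local ring. This applies whenever $I$ is integrally closed and $\mu_R(I)\le d+2$.
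\end{cor}

\begin{proof}
As in the proof of \cite[Theorem 2.1]{EGHU}, we factor out $d-2$ generic elements of $I$. The result is a two-dimensional regular local ring, in which the image of $I$ is integrally closed by Theorem \ref{spec}, hence stable by \cite{LT}. Stability is equivalent to the relation $\e_1(I)=\e(I)-\ell(R/I)$, where $\e_1$ is the first Hilbert coefficient (\cite{Hu,O}). These three numbers are unchanged by the specialization. So $I$ is stable, and Theorem \ref{main} applies. The last assertion follows from \cite[Theorem 2.2]{EGHU}.
\end{proof}

Contracted ideals in dimension two are the $\m$-full ones. The counterexample of \cite{GMTY4} shows that $\m$-fullness cannot replace integral closedness in Theorem \ref{main}.

\begin{ex}
Let $R=k[[x,y,z]]$ and $I=(z,x^3,x^2y^3,xy^5,y^6)$. It follows from \cite[Section 4]{GMTY4} that $I$ is $\m$-full and stable, with $J=(z,x^2,xy,y^3)$. Here $\ell(R/J)+\ell(R/L)=4+7=11$.

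Let $h=\alpha x^2+\beta xy+\gamma y^3$ with $\alpha,\beta,\gamma\in k$ and $\beta\gamma\ne0$. Then $\e(I+\m h)=\e(\fka)$, where $\fka=(x^3,x^2y^3,xy^5,y^6)+(x,y)h$ is an ideal of order $3$ in $k[[x,y]]$. Consider the quadratic transform with regular parameters $y$ and $x/y$. There $h/y^2$ is a regular parameter, and the transform of $\fka$ is contained in $(h/y^2)+(y,x/y)^3$, an ideal of multiplicity $3$. The formula for the multiplicity in terms of the orders of the transforms (see \cite[Chapter 14]{SH}) gives $\e(\fka)\ge3^2+3=12$. By the last assertion of Theorem \ref{crit}, $\calR(I)_\fkM$ is not almost Gorenstein.
\end{ex}

Stability cannot be dropped either, as $\m^3$ in a three-dimensional regular local ring shows (\cite[Theorem 1.6]{GMTY3}). It is not a necessary condition, however.

\begin{ex}
Give $x,y,z$ the weights $3,2,1$. Let $F_n$ be the ideal of $R=k[[x,y,z]]$ generated by the monomials of weight at least $n$, and put $I=F_6$. A monomial of weight at least $12$ is divisible by one of $x^2,y^3,z^6,xyz$, so $I^n=F_{6n}$. Hence $\calR$ is normal and Cohen-Macaulay, and $\rmK_\calR=\bigoplus_{n\ge1}F_{6n-5}t^n$ by \cite[Theorem 6.3.5]{BH}. The lowest component $F_1=\m$ is not principal, so $I$ is not stable, by Proposition \ref{can} (2).

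The module $C=\rmK_\calR/\calR{\cdot}zt$ is torsionfree of rank one over the Rees algebra of $(x^2,xy^2,y^3)\subseteq k[[x,y]]$. That algebra has multiplicity $3$ (\cite{V}), so $\e^0_\fkM(C)=3$. Comparing weights, we see that $xt$, $yt$, and $xy^2t^2$ are part of a minimal system of generators of $C$. Thus $C$ is an Ulrich module, and $\calR(I)$ is an almost Gorenstein graded ring.
\end{ex}

These last two ideals both have normal Cohen-Macaulay Rees algebras, and our results do not explain the difference between them. We close with the resulting question.

\begin{ques}
Let $R$ be a three-dimensional regular local ring, and let $I$ be an integrally closed $\m$-primary ideal of reduction number two such that $\calR(I)$ is Cohen-Macaulay. Can one tell from the singularity defined by a general element of $I$, together with the Rees valuations of $I$, whether $\calR(I)_\fkM$ is almost Gorenstein?
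\end{ques}

\end{document}
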